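\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\conv}{conv}

\title{A Simple Linear-Time $(1+\eps)$-Approximation Algorithm\\
for the Two-Line-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-line-center problem asks for two slabs that cover $n$ given points in the
plane, with the wider slab as narrow as possible. Chung, Maheshwari, and Smid
(SoCG 2026) proved that a $(1+\eps)$-approximation can be computed deterministically
in $O(n+(\mu/\eps)\log\mu)$ time, where $\mu=\min\{n,1/\eps^2\}$. We give a short
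proof of their theorem. A constant number of farthest-point scans already yields a
constant-factor approximation, and $O(1/\eps)$ calls to an elementary decision
procedure then bring the factor down to $1+\eps$. The only tools taken from elsewhere
are Graham's scan and binary search on convex polygons.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane. In the \emph{two-line-center problem},
two lines are to be placed so that the point of $S$ farthest from their union is as
close to it as possible. Equivalently, one wants the least $w^*$ for which two slabs
of width $w^*$ cover $S$. This is the planar case $k=2$ of the $k$-line-center
problem, a basic form of projective clustering~\cite{APV05}.

Jaromczyk and Kowaluk~\cite{JK95} solved the problem exactly in $O(n^2\log^2 n)$
time. Agarwal, Procopiuc, and Varadarajan~\cite{APV03} obtained a
$(1+\eps)$-approximation in
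$O(n\log n+(n\eps^{-2}+\eps^{-7/2})\log(1/\eps))$ time. Chung, Maheshwari, and
Smid~\cite{CMS26} reduced the running time to
\[
  O\bigl(n+(\mu/\eps)\log\mu\bigr),\qquad \mu=\min\{n,1/\eps^2\},
\]
which is at most $O((n/\eps)\log(1/\eps))$ and at most $O(n+\eps^{-3}\log(1/\eps))$.
Their algorithm repeatedly solves, exactly, the variant in which one slab has a
prescribed orientation. That variant was introduced by Ahn and Bae~\cite{AB24}.

We prove the same bound, in the same model of computation, by a simpler argument
(Theorem~\ref{thm:main}). We keep the overall plan of~\cite{APV03,CMS26} and replace
its laborious steps, as summarized in Table~\ref{tab:compare}.

\begin{enumerate}
\item \textbf{Anchor pair and constant factor.}
Two vertices of a large triangle spanned by $S$ must share an optimal slab. Unless
$S$ is nearly flat, a determinant inequality shows that they locate this slab. The
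same inequality then locates the other slab, so no search is needed.

\item \textbf{One fixed orientation.}
To decide whether a given width is feasible, we test the edges produced by Graham's
scan. An edge is tested only when its orientation enters a growing interval, which
happens at most once.

\item \textbf{No exact optimization.}
All candidate orientations share one decreasing guess for the width. Each call to the
decision procedure either lowers the guess or discards an orientation.
\end{enumerate}

Some of our intermediate statements are weaker than their counterparts
in~\cite{CMS26}, but the final bound is unaffected. We do not reprove the separate
results of~\cite{CMS26} on variants with restricted orientations.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{.2\textwidth}p{.41\textwidth}p{.29\textwidth}}
\toprule
\textbf{Step} & \textbf{Chung, Maheshwari, and Smid} & \textbf{This paper}\\
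\midrule
Anchor pair
 & inner common tangents, found by linear-time linear programming
 & three scans (Sec.~\ref{sec:anchor})\\
\addlinespace
Constant factor
 & prune-and-search with median selection and a streaming width
   algorithm~\cite{Chan06}
 & $O(1)$ scans (Sec.~\ref{sec:const})\\
\addlinespace
One orientation: decision
 & sliding-window hulls~\cite{Wang23} and four amortized search procedures
 & Graham's scan and binary search (Sec.~\ref{sec:one})\\
\addlinespace
One orientation: optimization
 & selection in sorted matrices~\cite{FJ84} and a further sweep
 & not needed (Sec.~\ref{sec:general})\\
\bottomrule
\end{tabular}
\caption{The steps in which the two proofs differ.}
\label{tab:compare}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ingredients} computes an
anchor pair, a $16$-approximation, and a subset of $O(\mu)$ points that can stand in
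for $S$. Section~\ref{sec:one} gives the decision procedure, and
Section~\ref{sec:general} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $|pq|$ for the distance between points $p$ and $q$, and $\ell_{pq}$ for the
line through them; $\ell_{pp}$ is the horizontal line through $p$. The distance from
$p$ to a line $\ell$ is $d(p,\ell)$. A \emph{slab} is the closed region between two
parallel lines, which may coincide. The \emph{orientation} of a line or slab is its
angle with the $x$-axis, modulo $\pi$.

For a nonempty finite set $P$, let $\sigma_\theta(P)$ be the narrowest slab of
orientation $\theta$ containing $P$, and let $\wid_\theta(P)$ be its width. This is
the length of the interval spanned by the values of
$f_\theta(p)=x(p)\sin\theta-y(p)\cos\theta$ on $P$. If the vector $p-q$ has polar
angle $\varphi$, then
\begin{equation}\label{eq:sine}
  f_\theta(p)-f_\theta(q)=|pq|\sin(\theta-\varphi).
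\end{equation}
Taking the maximum over $p,q\in P$ shows that
\begin{equation}\label{eq:lip}
  \wid_\gamma(P)\le \wid_\theta(P)+|\gamma-\theta|\diam(P).
\end{equation}

We assume $n\ge2$ and $0<\eps\le1/2$, and we do not assume general position. As
in~\cite{CMS26}, we work in the real RAM with the floor and trigonometric functions.
We use two textbook facts.

\begin{itemize}
\item[(H1)] Given $m$ points in lexicographic order, Graham's
scan~\cite{Andrew79,Graham72} builds the convex hulls of all prefixes in turn, in
$O(m)$ total time. It stores the two chains of the current hull in arrays used as
stacks, and it creates at most two edges per point.

\item[(H2)] For convex polygons with at most $m$ vertices stored in this way, binary
search finds an extreme vertex in a given direction in $O(\log m)$ time, and lists the
$k$ edges with orientation in a given interval in $O(\log m+k)$ time. The two outer
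common tangents of two such polygons, separated by a given line, can be found in
$O(\log m)$ time~\cite{OvL81}.
\end{itemize}

\section{Ingredients}\label{sec:ingredients}

Fix two slabs $\sigma_1^*,\sigma_2^*$ of width $w^*$ that cover $S$, and let
$S_i=S\cap\sigma_i^*$. We set $\diam(\emptyset)=0$.

The first two ingredients come from the following lemma. Estimates like part~(i) are
standard~\cite{APV03,Chan06}. Part~(ii) lets us verify the hypothesis of~(i) by
looking at a single coordinate.

\begin{lemma}\label{lem:three}
Let $u,v,s$ be points in a slab of width $w$.
\begin{enumerate}[(i)]
\item If $|us|\le\lambda|uv|$ with $\lambda\ge0$, then
$d(s,\ell_{uv})\le(\lambda+1)w$.
\item In every Cartesian coordinate system,
\[
  \bigl(|y(v)-y(u)|-w\bigr)\,|us|\le\bigl(|y(s)-y(u)|+w\bigr)\,|uv|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=v-u$ and $Z=s-u$. Their components across the slab have length at most $w$, so
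\[
  |\det(V,Z)|\le w\,(|V|+|Z|).
\]
The left side equals $|V|\,d(s,\ell_{uv})$. This gives~(i) if $u\ne v$, and if $u=v$
then the hypothesis of~(i) forces $s=u$. The left side is also the length of the
vector $y(V)Z-y(Z)V$. Hence $|y(V)||Z|\le|y(Z)||V|+w(|V|+|Z|)$, which is~(ii).
\end{proof}

\subsection{An Anchor Pair}\label{sec:anchor}

Anchor pairs were introduced in~\cite{APV03} and adapted in~\cite{CMS26}. Our version
does not require the two points to lie in the same optimal slab.

\begin{definition}[Anchor pair]
A pair $(u,v)$ of points of $S$ is an \emph{anchor pair} of $S_i$ if every point of
$S_i$ is within distance $4w^*$ of $\ell_{uv}$, and $|uv|/2\le\diam(S_i)\le6|uv|$.
\end{definition}

\begin{lemma}\label{lem:anchor}
In $O(n)$ time we can find a set $F$ of at most four pairs that contains an anchor
pair of $S_1$ or of $S_2$.
\end{lemma}

\begin{proof}
Take any $p\in S$. Let $q\in S$ be farthest from $p$, and let $r\in S$ be farthest
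from $\ell_{pq}$. Among the points of $S$ within distance $|pq|/2$ of $p$, let $t$ be
farthest from $p$. We set
\[
  F=\{(p,q),\,(p,r),\,(q,r),\,(p,t)\}
\]
and $h=d(r,\ell_{pq})$. By Lemma~\ref{lem:three}(i), a pair $(u,v)$ is an anchor pair
of $S_i$ whenever
\begin{equation}\label{eq:suff}
  u,v\in S_i\quad\text{and}\quad |us|\le3|uv|\ \text{ for all } s\in S_i .
\end{equation}

\textbf{Case 1: $h>2w^*$.}
Two of $p,q,r$ lie in the same set $S_i$. If they are $p$ and $q$,
then~\eqref{eq:suff} holds by the choice of $q$. Otherwise they are $r$ and some
$u\in\{p,q\}$. Lemma~\ref{lem:three}(ii), with $\ell_{pq}$ as the $x$-axis, gives
$|us|\le\frac{h+w^*}{h-w^*}|ur|\le3|ur|$ for all $s\in S_i$. So $(u,r)$
satisfies~\eqref{eq:suff}.

\textbf{Case 2: $h\le2w^*$.}
All of $S$ is within $2w^*$ of $\ell_{pq}$, and $\diam(S)\le2|pq|$. Thus $(p,q)$ is an
anchor pair unless both $S_1$ and $S_2$ have diameter less than $|pq|/2$. In that
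event $p$ and $q$ lie in different sets, say $p\in S_1$ and $q\in S_2$. The points of
$S_1$ are then at distance less than $|pq|/2$ from $p$, and those of $S_2$ at distance
more than $|pq|/2$. So $t$ is a point of $S_1$ farthest from $p$, and $(p,t)$
satisfies~\eqref{eq:suff}.
\end{proof}

\subsection{A Linear-Time 16-Approximation}\label{sec:const}

As in~\cite{APV03,CMS26}, our first line passes through an anchor pair. Those papers
find the second line by binary search. We show that there are only two lines to try.

\begin{lemma}\label{lem:const}
In $O(n)$ time we can find lines $\ell_1,\ell_2$ and a number $\rho$ with
$w^*/2\le\rho\le8w^*$ such that every point of $S$ is within distance $\rho$ of
$\ell_1\cup\ell_2$.
\end{lemma}

\begin{proof}
For each $(u,v)\in F$, take $\ell=\ell_{uv}$ as the $x$-axis. Let $a\in S$ be farthest
from $\ell$, and direct the $y$-axis so that $h=y(a)\ge0$. Let
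\[
  T=\{s\in S: y(s)\ge h/2\},\qquad U=\{s\in S: y(s)\le h/2\}.
\]
Then $a\in T$ and $u\in U$. Let $b\in T$ be farthest from $a$, and let $c\in U$ be
farthest from $\ell$. We form the two candidates $(\ell,\ell_{ab})$ and
$(\ell,\ell_{ac})$.

The \emph{cost} of a candidate is the largest distance from a point of $S$ to the
union of its two lines. We return the cheapest of the at most eight candidates,
together with its cost $\rho$. This takes $O(n)$ time, and $w^*\le2\rho$ by the
definition of $w^*$.

To bound $\rho$, let $(u,v)\in F$ be an anchor pair, say of $S_1$. Then every $s\in S$
with $|y(s)|>4w^*$ belongs to $S_2$. If $h\le8w^*$, the line $\ell$ alone achieves
cost at most $8w^*$. So assume $h>8w^*$, which implies $T\subseteq S_2$.

\textbf{Case 1: $|y(c)|\le4w^*$.}
All of $U$ is within $4w^*$ of $\ell$. By Lemma~\ref{lem:three}(i) and the choice of
$b$, all of $T$ is within $2w^*$ of $\ell_{ab}$.

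\textbf{Case 2: $|y(c)|>4w^*$.}
Now $a,c\in S_2$ and $y(a)-y(c)\ge h/2$. Every $s\in S_2$ has $|y(s)-y(a)|\le2h$, so
Lemma~\ref{lem:three}(ii) gives $|as|\le\frac{2h+w^*}{h/2-w^*}|ac|\le6|ac|$. By
Lemma~\ref{lem:three}(i), all of $S_2$ is within $7w^*$ of $\ell_{ac}$. All of $S_1$
is within $4w^*$ of $\ell$.
\end{proof}

If $\rho=0$, the lines $\ell_1,\ell_2$ are an optimal solution. From now on we assume
$\rho>0$ and set
\[
  N=\lceil256/\eps\rceil,\qquad \delta=\rho/N\le\eps w^*/32 .
\]

\subsection{A Small Certificate}\label{sec:cert}

The next construction is due to~\cite{APV05} and appears in essentially this form
in~\cite{CMS26}. We need only an additive guarantee, which has a short proof.

\begin{lemma}\label{lem:cert}
In $O(n)$ time we can find a nonempty set $Q\subseteq S$ of size $O(\mu)$ with the
following property. If two slabs of width at most $2\rho$ cover $Q$, then every point
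of $S$ is within distance $14\delta$ of one of them.
\end{lemma}

\begin{proof}
If $n\le N^2$, take $Q=S$. Otherwise, move each point of $S$ straight toward the
nearer of $\ell_1,\ell_2$ until its distance from that line is a multiple of $\delta$.
Each point moves by at most $\delta$, and the moved points lie on $O(N)$ lines, which
we call \emph{rows}. In each row, cut the segment spanned by its points into $N$ equal
pieces, and \emph{mark} the first and the last point in each nonempty piece. Let $Q$
contain one original point for each marked point. Then $|Q|=O(N^2)=O(\mu)$, and with
the floor function the construction takes $O(n+N^2)=O(n)$ time.

Take two slabs as in the statement and widen them by $\delta$ on each side. They now
cover the marked points and have width at most $3\rho$. It suffices to show that each
moved point $s$ is within $12\delta$ of a widened slab.

Let $u$ and $v$ be the first and last points in the piece of $s$. If one slab contains
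both, it contains $s$. Otherwise $u\ne v$, and each slab contains one of them. Let $L$
be the length of the segment spanned by the row, and let $e$ be an endpoint of it with
$|se|\ge L/2$. Since $e$ is marked, it shares a slab with $u$ or $v$, say with $u$. We
have $|us|\le L/N$ and $|ue|\ge L/2-L/N\ge L/4$. The signed distance from the center
line of this slab is an affine function along the row. It changes by at most $3\rho$
from $u$ to $e$, and hence by at most $3\rho\cdot4/N=12\delta$ from $u$ to $s$.
\end{proof}

\section{One Fixed Orientation}\label{sec:one}

In this section we are given a set $Q$ of $m$ points, an orientation $\gamma$, and a
number $\omega\ge0$. A \emph{$(\gamma,\omega)$-cover} of $Q$ is a pair of slabs of
width at most $\omega$ that cover $Q$, one of which has orientation $\gamma$. We want
to decide whether one exists. We rotate the plane so that $\gamma=0$.

\subsection{Dominance}

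Ahn and Bae~\cite{AB24} observed that the second slab is determined by the points on
just one side of the horizontal slab. We include a proof.

\begin{lemma}\label{lem:dom}
Let $A$ and $B$ be finite sets, not both empty, that lie strictly above and strictly
below a horizontal slab of width $\omega$, respectively. Let $\sigma$ be a narrowest
slab containing $A\cup B$. If its width $w$ is at most $\omega$, then $A$ or $B$ meets
both bounding lines of $\sigma$.
\end{lemma}

\begin{proof}
Let $K=\conv(A\cup B)$. The support function of the convex set $K-K$ is at least $w$
in every direction, so $K-K$ contains the disk of radius $w$ about the origin. Hence
there are $p,q\in K$ such that $p-q$ is normal to $\sigma$ and has length $w$. These
two points lie on opposite bounding lines of $\sigma$. If the lemma fails, one
bounding line meets only $A$ and the other meets only $B$. Then one of $p,q$ lies in
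$\conv(A)$ and the other in $\conv(B)$, so $w=|pq|>\omega$, a contradiction.
\end{proof}

\subsection{Decision Algorithm}

We sweep the horizontal slab as in~\cite{AB24}. As in~\cite{CMS26}, each step examines
only the orientations that have just become available.

Sort $Q$ as $s_1,\dots,s_m$ by decreasing $y$-coordinate, breaking ties by
$x$-coordinate, and put $s_{m+1}=s_m$. For $1\le i\le m$, let $H_i$ be the horizontal
slab of width $\omega$ whose upper line passes through $s_{i+1}$. Let
$A_i=\{s_1,\dots,s_i\}$, let $B_i$ be the set of points of $Q$ strictly below $H_i$,
and let
\[
  I_i=\{\theta\in[0,\pi] : B_i\subseteq\sigma_\theta(A_i)\},\qquad I_0=\emptyset .
\]
As $i$ increases, $A_i$ grows and $B_i$ shrinks. Therefore
$I_0\subseteq I_1\subseteq\dots\subseteq I_m$.

Call $(i,\theta)$ \emph{good} if $\theta\in I_i$ and $\wid_\theta(A_i)\le\omega$. In
that case $H_i$ and $\sigma_\theta(A_i)$ form a $(0,\omega)$-cover of $Q$. The
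converse holds up to reflection.

\begin{lemma}\label{lem:good}
If $Q$ has a $(0,\omega)$-cover, then there is a good pair for $Q$ or for its mirror
image in the $x$-axis.
\end{lemma}

\begin{proof}
Let $H$ be the horizontal slab of the cover, widened to width $\omega$. Let $A$ and
$B$ be the sets of points of $Q$ strictly above and strictly below $H$. If both are
empty, then $B_1=\emptyset$ and $(1,0)$ is good. Otherwise, let $\theta$ be the
orientation of a narrowest slab containing $A\cup B$; its width is at most $\omega$.
By Lemma~\ref{lem:dom}, after a reflection if necessary, this slab is
$\sigma_\theta(A)$. We have $A=A_i$ for $i=|A|$. Moreover $B_i\subseteq B$, because
$H_i$ is no higher than $H$ if $i<m$, and $B_m=\emptyset$. So $(i,\theta)$ is good.
\end{proof}

\paragraph{The sets $I_i$.}
If $B_i=\emptyset$, then $I_i=[0,\pi]$. Otherwise, let $\varphi_{ab}\in(0,\pi)$ be the
polar angle of $a-b$, for $a\in A_i$ and $b\in B_i$. By~\eqref{eq:sine}, for
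$\theta\in[0,\pi]$ the difference $f_\theta(a)-f_\theta(b)$ has the sign of
$\theta-\varphi_{ab}$. Hence $\max_{A_i}f_\theta-\max_{B_i}f_\theta$ has the sign of
$\theta-\alpha$, and $\min_{A_i}f_\theta-\min_{B_i}f_\theta$ has the sign of
$\theta-\beta$, where
\[
  \alpha=\max_{b}\min_{a}\varphi_{ab},\qquad \beta=\min_{b}\max_{a}\varphi_{ab}.
\]
So $\alpha$ and $\beta$ are the orientations of the right and left outer common
tangents of $\conv(A_i)$ and $\conv(B_i)$, and $I_i=[\alpha,\beta]$. This interval is
empty if $\alpha>\beta$.

\paragraph{Algorithm.}
For $i=1,\dots,m$, compute $I_i$. If it is nonempty, test whether
$\wid_\theta(A_i)\le\omega$ for
\begin{itemize}
\item each endpoint $\theta$ of $I_i$, and
\item each $\theta\in I_i\setminus I_{i-1}$ that is the orientation of a
non-horizontal edge of $\conv(A_i)$.
\end{itemize}
Do the same for the mirror image of $Q$. A successful test exhibits a good pair, and
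we return the corresponding cover. If no test succeeds, we return NO.

\paragraph{Correctness.}
By Lemma~\ref{lem:good}, it suffices to show that some test succeeds if a good pair
exists. Let $i$ be the smallest index in a good pair. Between consecutive edge
orientations of $\conv(A_i)$, the extreme vertices do not change. There,
by~\eqref{eq:sine}, the function $\theta\mapsto\wid_\theta(A_i)$ is a nonnegative
sinusoid and hence concave. Its minimum over $I_i$ is therefore attained at some
$\theta$ that is an endpoint of $I_i$ or the orientation of a non-horizontal edge. The
pair $(i,\theta)$ is good. If $\theta$ were in $I_{i-1}$, then $(i-1,\theta)$ would
also be good, contrary to the choice of $i$. So $\theta$ is tested in step $i$.

\paragraph{Running time.}
Each $A_i$ is a prefix of the sorted list and each $B_i$ is a suffix. Graham's scan
from the top provides the hulls $\conv(A_i)$ in order. To obtain the hulls
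$\conv(B_i)$ in order, we run the scan once from the bottom, record its stack
operations, and undo them as $i$ increases. By~(H1), this takes $O(m)$ time in total.

The set $I_i\setminus I_{i-1}$ consists of at most two intervals. So by~(H2), step $i$
takes $O(\log m)$ time, plus $O(\log m)$ time per test. At most $2m$ tests are made at
endpoints. The hulls $\conv(A_i)$ have at most $2m$ distinct edges altogether, and
each edge is tested at most once, because the sets $I_i\setminus I_{i-1}$ are pairwise
disjoint. We have proved the following.

\begin{theorem}\label{thm:decision}
In $O(m\log m)$ time we can find a $(\gamma,\omega)$-cover of a set of $m$ points, or
report that there is none.
\end{theorem}

\section{General Two-Line-Center}\label{sec:general}

Following~\cite{APV03,CMS26}, we use the anchor pair to discretize the orientation of
one slab.

\begin{lemma}\label{lem:angles}
Given $F$ and $\rho$, we can compute in $O(N)$ time a set $\Gamma$ of $O(N)$
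orientations such that $S$ has a $(\gamma,w^*+3\delta)$-cover for some
$\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For each $(u,v)\in F$, put the orientation $\theta_{uv}$ of $\ell_{uv}$ into $\Gamma$.
If $u\ne v$, also put in $\theta_{uv}+j\delta/|uv|$ for all integers $j$ with
$|j|\le72N$.

Let $(u,v)\in F$ be an anchor pair, say of $S_1$, and let $D=\diam(S_1)$. Since
$\sigma_2^*$ covers $S\setminus S_1$, we only need some $\gamma\in\Gamma$ with
$\wid_\gamma(S_1)\le w^*+3\delta$. This is trivial if $D=0$. So let $D>0$, which
implies $u\ne v$.

A segment of length $D$ inside a slab of width $w$ makes an angle of at most
$\frac{\pi}{2}w/D\le2w/D$ with the slab. A diametral segment of $S_1$ lies both in
$\sigma_1^*$ and in the slab of width $8w^*$ centered on $\ell_{uv}$. So the
orientation $\theta$ of $\sigma_1^*$ differs from $\theta_{uv}$, modulo $\pi$, by at
most
\[
  \frac{18w^*}{D}\le\frac{36w^*}{|uv|}\le\frac{72\rho}{|uv|}=\frac{72N\delta}{|uv|}.
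\]
Hence some $\gamma\in\Gamma$ is within $\delta/(2|uv|)$ of $\theta$. As $D\le6|uv|$,
inequality~\eqref{eq:lip} gives $\wid_\gamma(S_1)\le w^*+3\delta$.
\end{proof}

It remains to search over orientations and widths together. We use the folklore
staircase walk through a table with monotone rows. Testing each subproblem against the
best value found so far is also the starting point of Chan's optimization
technique~\cite{Chan99}.

\paragraph{Algorithm.}
\begin{enumerate}
\item Compute $F$, $\ell_1$, $\ell_2$, and $\rho$ by Lemmas~\ref{lem:anchor}
and~\ref{lem:const}. If $\rho=0$, return $\ell_1$ and $\ell_2$. Otherwise compute $Q$
and $\Gamma$ by Lemmas~\ref{lem:cert} and~\ref{lem:angles}.
\item Set $\omega=2\rho$, and let $\Sigma$ be the pair of slabs of width $\omega$
centered on $\ell_1$ and $\ell_2$.
\item For each $\gamma\in\Gamma$ in turn: while $\omega\ge\delta$ and
Theorem~\ref{thm:decision} finds a $(\gamma,\omega-\delta)$-cover of $Q$, replace
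$\Sigma$ by this cover and decrease $\omega$ by $\delta$.
\item Widen both slabs of $\Sigma$ by $14\delta$ on each side, and return them.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ points in the plane and let $\mu=\min\{n,1/\eps^2\}$. Two
slabs of width at most $(1+\eps)w^*$ that cover $S$ can be computed deterministically
in $O(n+(\mu/\eps)\log\mu)$ time.
\end{theorem}

\begin{proof}
We may assume $\rho>0$. Throughout Step~3, the slabs of $\Sigma$ cover $Q$ and have
width at most $\omega\le2\rho$. By Lemma~\ref{lem:cert}, the returned slabs cover $S$.

Consider the orientation $\gamma$ provided by Lemma~\ref{lem:angles}. Since
$Q\subseteq S$, the while loop for $\gamma$ cannot stop as long as
$\omega\ge w^*+4\delta$. The value $\omega$ never increases, so
$\omega<w^*+4\delta$ at the end of Step~3. The returned slabs therefore have width at
most $w^*+32\delta\le(1+\eps)w^*$.

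Step~1 takes $O(n+N)$ time. In Step~3, at most $|\Gamma|$ calls to the decision
algorithm fail. At most $2N$ calls succeed, because $\omega$ starts at $2N\delta$. So
there are $O(1/\eps)$ calls, and each takes $O(\mu\log\mu)$ time.
\end{proof}

\section{Future Work}

The $O(1/\eps)$ calls in Step~3 all run on the same point set, but each starts from
scratch. It would be interesting to know whether they can share enough work to reduce
the dependence on $\eps$. Another question is whether a constant number of
farthest-point scans also gives a constant-factor approximation for three or more
lines.

\end{document}
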